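\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Av}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm C^*_u}
\newcommand{\cstar}{$\mathrm C^*$}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fW}{\mathfrak W}
\newcommand{\sF}{\mathsf F}
\DeclareMathOperator{\Fix}{Fix}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
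\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[KMS factors of uniform Roe algebras]{Classification of the KMS factors of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the factors generated by the extreme KMS states of diagonal flows on nuclear uniform Roe algebras. These factors are never of type $\mathrm{III}_\lambda$ with $\lambda>0$. Under the continuum hypothesis, there is only one of each semifinite type, and those of type III are classified by an ergodic flow, taken up to relatively measure preserving extensions. Every possible value of this invariant occurs on every infinite connected graph of bounded degree. In ZFC, the same invariant classifies the factors up to back-and-forth equivalence, and property A is equivalent to the injectivity of all KMS factors. As an application, under the continuum hypothesis the $2^{2^{\aleph_0}}$ extreme critical KMS states of the $n$-branching tree all generate the same factor, which does not depend on $n$ and is shared by all nonelementary hyperbolic groups. We show that this statement is independent of ZFC.
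\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra of a metric space records its large scale geometry, and it also serves as an algebra of observables for a particle moving on the space. Its thermodynamics was first studied by Braga and Exel (\cite{BE}). They described the Gibbs states, localized the remaining equilibrium states in the Higson corona, and found a drastic phase transition on the $n$-branching tree: at inverse temperature $\log(n)$ there are $2^{2^{\aleph_0}}$ extreme KMS states.

An extreme KMS state represents a pure phase, and the von Neumann algebra it generates is a factor. Once the pure phases of a system have been found, the standard next problem is to identify their factors. For a separable nuclear \cstar-algebra, the work of Connes, Krieger and Haagerup reduces this to the computation of one invariant, the flow of weights (see \cite[Chapter XVIII]{Tak}). Uniform Roe algebras of infinite spaces are not separable, so that theory does not apply to them. Moreover, apart from the Gibbs states, their extreme KMS states are produced by the axiom of choice, and no formula for them is available.

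The purpose of this paper is to solve this problem for all spaces with property A, all diagonal flows and all temperatures. We first recall the objects involved.

\subsection{Uniform Roe algebras and their KMS states}
A metric space $(X,d)$ is \emph{uniformly locally finite} (\emph{u.l.f.}) if $\sup_x|B_r(x)|<\infty$ for all $r>0$. A \emph{partial translation} is a bijection $f$ between subsets of $X$ with $\sup_xd(x,f(x))<\infty$. It defines a partial isometry $v_f$ on $\ell_2(X)$, and these partial isometries generate the \emph{uniform Roe algebra} $\cstu(X)$. This algebra contains $\ell_\infty(X)$ as its diagonal, and it is nuclear exactly when $X$ has Yu's property A (\cite[Theorem 5.5.7]{BO}).

A map $h\colon X\to\R$ is \emph{coarse} if $h\circ f-h$ is bounded for every partial translation $f$. In this case $\sigma_{h,t}(a)=e^{ith}ae^{-ith}$ defines a flow on $\cstu(X)$. Given $\beta\in\R$, a state $\varphi$ is a \emph{$(\sigma_h,\beta)$-KMS state} if $\varphi(a\sigma_{h,i\beta}(b))=\varphi(ba)$ for all $a$ and all analytic $b$.

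\begin{definition}
Let $\varphi$ be an extreme $(\sigma_h,\beta)$-KMS state on $\cstu(X)$, with GNS representation $\pi_\varphi$. We call $M_\varphi=\pi_\varphi(\cstu(X))''$ a \emph{KMS factor of $X$}, and $A_\varphi=\pi_\varphi(\ell_\infty(X))''$ its \emph{diagonal}.
\end{definition}

\subsection{Main results}
Our first theorem says which part of the theory of factors is relevant.

\begin{theorem}\label{ThmTypes}
Let $X$ be a u.l.f.\ metric space.
\begin{enumerate}
\item\label{ItemIII0} Every KMS factor of $X$ is either semifinite or of type $\mathrm{III}_0$.
\item\label{ItemPropA} $X$ has property A if and only if all of its KMS factors are injective.
\end{enumerate}
\end{theorem}

The first item is elementary, and the second is deduced from a theorem of Elek (\cite{Elek}). With separable predual, injective factors of type $\mathrm{III}_0$ are as varied as properly ergodic flows. For KMS factors, a much coarser equivalence relation on flows is the relevant one. By an \emph{ergodic flow} we mean an ergodic nonsingular action of $\R$ on a standard probability space.

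\begin{definition}\label{DefSimilar}
Let $\sF$ and $\sF'$ be ergodic flows on $W$ and $W'$. We call $\sF'$ an \emph{extension} of $\sF$ if there is an equivariant normal unital embedding $L_\infty(W)\subseteq L_\infty(W')$ with an equivariant faithful normal conditional expectation. Two ergodic flows are \emph{similar} if they have a common extension.
\end{definition}

These extensions are usually called relatively measure preserving, and similarity is the analogue for flows of a notion of Aaronson (\cite[Chapter 3]{Aar}). It is an equivalence relation (Lemma \ref{LemSimilar}). For instance, every ergodic flow which preserves a probability measure is similar to the flow on one point.

Each $M_\varphi$ is a directed union of factors with separable predual, obtained by looking at only countably many subsets of $X$ (Proposition \ref{PropModels}). The flows of weights of these factors are all similar, and we denote their similarity class by $[\varphi]$. To separate what is provable in ZFC from what needs the continuum hypothesis (CH), we use the following standard notion.

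\begin{definition}\label{DefSigma}
Von Neumann algebras $M_1$ and $M_2$ are \emph{$\sigma$-isomorphic} if there is a nonempty family $\cF$ of isomorphisms between von Neumann subalgebras of $M_1$ and $M_2$ with separable preduals such that
\begin{enumerate}
\item given $\Theta\in\cF$, $a_1\in M_1$ and $a_2\in M_2$, some extension of $\Theta$ in $\cF$ has $a_1$ in its domain and $a_2$ in its range, and
\item every increasing sequence in $\cF$ has a common extension in $\cF$ whose domain is generated by the domains of its terms.
\end{enumerate}
\end{definition}

The following is our main result. The spaces, the Hamiltonians and the temperatures of the two states are allowed to differ.

\begin{theorem}\label{ThmMain}
For $i\in\{1,2\}$, let $X_i$ be a u.l.f.\ metric space, $h_i\colon X_i\to\R$ be coarse, $\beta_i\in\R$, and $\varphi_i$ be an extreme $(\sigma_{h_i},\beta_i)$-KMS state on $\cstu(X_i)$. Suppose that $M_{\varphi_1}$ and $M_{\varphi_2}$ are injective, as is automatic if $X_1$ and $X_2$ have property A. Consider the following statements.
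\begin{enumerate}
\item\label{M1} There is an isomorphism $M_{\varphi_1}\to M_{\varphi_2}$ taking $A_{\varphi_1}$ onto $A_{\varphi_2}$.
\item\label{M2} $M_{\varphi_1}$ and $M_{\varphi_2}$ are isomorphic.
\item\label{M3} The factors have the same type ($\mathrm I_k$, $\mathrm{II}_1$, $\mathrm{II}_\infty$ or $\mathrm{III}$) and isomorphic flows of weights.
\item\label{M4} The factors have the same type and, if it is $\mathrm{III}$, then $[\varphi_1]=[\varphi_2]$.
\item\label{M5} The factors are $\sigma$-isomorphic.
\end{enumerate}
Then \eqref{M1}$\Rightarrow$\eqref{M2}$\Rightarrow$\eqref{M3}$\Rightarrow$\eqref{M4}$\Leftrightarrow$\eqref{M5}. Under CH, all five are equivalent.
\end{theorem}

The action of $\R$ on itself by translation is the flow of weights of the semifinite factors. There is no other restriction on the invariant, even if one takes $X=\Z$.

\begin{theorem}\label{ThmRange}
Let $X$ be an infinite connected graph of bounded degree, and let $\sF$ be an ergodic flow other than the translation flow. Then there are a coarse map $h\colon X\to\R$ and an extreme $(\sigma_h,1)$-KMS state $\varphi$ on $\cstu(X)$ such that $M_\varphi$ is injective of type $\mathrm{III}$ and $\sF\in[\varphi]$.
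\end{theorem}

The reason behind Theorem \ref{ThmMain} is that injective KMS factors are saturated. Countably many subsets of $X$, together with $\varphi$, determine a measured equivalence relation. We show that \emph{every} ergodic relatively measure preserving extension of this relation is obtained by adding countably many further subsets of $X$ (Theorem \ref{ThmSat}). Since nothing is known about the values of $\varphi$ on new sets, these must be chosen so that the KMS condition alone determines those values. The method is that of the Jewett--Krieger theorem and of its relative version due to Weiss (\cite{Jew,KriJK,Weiss}), which we adapt to conformal means. The passage from saturation to uniqueness under CH is familiar from ultrapowers of operator algebras (\cite{GH,FHS}).

\subsection{Applications}
For $n\ge2$, let $T_n$ be the $n$-branching tree, that is, the set of finite words on $\{1,\dots,n\}$ with each $x$ adjacent to the words $x^\smallfrown i$. Let $h(x)=|x|$ be the length of $x$. By \cite{BE}, KMS states for $\sigma_h$ exist exactly when $\beta\ge\log(n)$, and we call the KMS factors at $\beta=\log(n)$ \emph{critical}. For a finitely generated group of exponential growth, the \emph{critical} KMS factors are those for which $h$ is the word length and $\beta=\lim_k\frac1k\log|B_k(e)|$.

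\begin{theorem}\label{ThmTree}
The critical KMS factors of the trees $T_n$, $n\ge2$, and of the nonelementary hyperbolic groups, with any word metrics, are injective of type $\mathrm{III}_0$, and any two of them are $\sigma$-isomorphic. Moreover,
\begin{enumerate}
\item\label{ItemCH} under CH, they are all isomorphic, and
\item\label{ItemCohen} after adding $\aleph_2$ Cohen reals to a model of CH, each $T_n$ has two critical KMS factors which are not isomorphic.
\end{enumerate}
\end{theorem}

So the last sentence of Theorem \ref{ThmMain} cannot be proved in ZFC. Theorem \ref{ThmTree} should be compared with its separable counterpart: the KMS state of the gauge action on the Cuntz algebra $\mathcal O_n$ gives a factor of type $\mathrm{III}_{1/n}$, which remembers $n$.

The count of critical states in \cite{BE} rests on Chou's work on the size of the set of invariant means (\cite{Chou}). Our results also apply to those means. We view a mean on a group $G$ as a measure on its Stone--\v Cech compactification.

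\begin{corollary}\label{CorMeans}
Assume CH and let $G$ be a countable amenable group. Then any two extreme left invariant means on $G$ define isomorphic measure preserving actions of $G$ on their measure algebras.
\end{corollary}

\section{Basics on KMS factors}

In this section, we write each KMS factor as a union of factors of measured equivalence relations. We use \cite{Tak} as a reference for modular theory and the flow of weights, and \cite{FM} for equivalence relations. The following consequence of the GNS construction is used repeatedly. If two von Neumann algebras with faithful normal states are generated by families with the same $^*$-moments, then there is a state preserving isomorphism matching these families.

\subsection{Measured relations and their extensions}
A \emph{measured relation} $(Y,\nu,R)$ is a nonsingular countable Borel equivalence relation on a standard probability space. Its Radon--Nikodym cocycle $\delta$ is determined by $\nu(\tau B)=\int_B\delta(\tau y,y)\,d\nu(y)$ for $\tau$ in the full group. Isomorphisms of measured relations are only required to preserve the measure class. The von Neumann algebra $L(R)$ is generated by $L_\infty(Y)$ and unitaries $u_\tau$, and it carries the faithful normal state $au_\tau\mapsto\int_{\Fix(\tau)}a\,d\nu$.

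Let $Z(R)$ be the algebra of all $G\in L_\infty(Y\times\R)$ such that
\begin{equation}\label{EqMaharam}
G(y',t-\log\delta(y',y))=G(y,t)\quad\text{for almost all }(y',y)\in R\text{ and }t\in\R.
\end{equation}
This is the center of the continuous core of $L(R)$. If $R$ is ergodic, translation in $t$ defines on $Z(R)$ the \emph{associated flow} of $R$, which we identify with the flow of weights of $L(R)$. It is the translation flow exactly when $L(R)$ is semifinite.

We need the following classical results on ergodic relations. First, $L(R)$ is injective if and only if $R$ is hyperfinite (\cite{CFW}). Second, there is exactly one hyperfinite relation of each type $\mathrm I_k$, $\mathrm{II}_1$ and $\mathrm{II}_\infty$, and two hyperfinite relations of type III are isomorphic if and only if their associated flows are (\cite{Dye,Kri}).

\begin{definition}
Let $(Y,\nu,R)$ and $(Y',\nu',R')$ be ergodic measured relations. An \emph{extension} $R'\to R$ is a Borel map $\pi\colon Y'\to Y$ which takes almost every $R'$-class bijectively onto an $R$-class and such that, after replacing $\nu'$ by an equivalent probability measure, $\pi_*\nu'=\nu$ and $\delta'=\delta\circ(\pi\times\pi)$. This measure is unique by ergodicity, and we call it the \emph{lift} of $\nu$.
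\end{definition}

If $\nu'$ lifts $\nu$, then $(g\circ\pi)\nu'$ lifts $g\nu$. So the notion depends only on the measure classes, and extensions can be composed. Elements of the full group of $R$ lift to $R'$, which gives a state preserving inclusion $L(R)\subseteq L(R')$. It has a normal conditional expectation by Takesaki's theorem. An extension of a hyperfinite relation is clearly hyperfinite.

\subsection{Conformal means and models}
Given a Boolean algebra $\fB\subseteq\cP(X)$, let $Y_\fB$ be its Stone space. We identify $C(Y_\fB)$ with the closed span of $\{\chi_b\mid b\in\fB\}$ in $\ell_\infty(X)$. A \emph{mean on $\fB$} is a state on this algebra, or equivalently a Radon probability measure on $Y_\fB$.

\begin{assumption}\label{Ass}
Let $X$ be a u.l.f.\ metric space, $h\colon X\to\R$ be coarse, and $\beta\in\R$. Let $\Gamma$ be a countable group of bijections of $X$, all of them partial translations, such that for each $r$ there is a finite $S\subseteq\Gamma$ with $B_r(x)\subseteq Sx$ for all $x$. Put $c_\gamma=\beta(h\circ\gamma-h)$. Let $\fB_0\subseteq\cP(X)$ be a countable $\Gamma$-invariant Boolean algebra such that, for all $\gamma\in\Gamma$, we have $c_\gamma\in C(Y_{\fB_0})$ and $X\setminus\Fix(\gamma)$ is a finite union of sets $b\in\fB_0$ with $\gamma b\cap b=\emptyset$.
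\end{assumption}

Such $\Gamma$ and $\fB_0$ always exist. For $\Gamma$, split the pairs at distance at most $r\in\N$ into finitely many matchings and take the corresponding involutions as generators. For $\fB_0$, notice that the graph of each $\gamma$ can be $3$-colored away from its fixed points.

\begin{definition}
In the setting of Assumption \ref{Ass}: A Boolean algebra $\fB\subseteq\cP(X)$ is \emph{admissible} if it is $\Gamma$-invariant and contains $\fB_0$. A \emph{model} is a countable admissible algebra. A mean $\lambda$ on an admissible algebra $\fB$ is \emph{conformal} if
\[\lambda(\chi_{\gamma b})=\lambda(\chi_be^{-c_\gamma})\quad\text{for all }b\in\fB\text{ and }\gamma\in\Gamma.\]
\end{definition}

By \cite[Theorems 1.5 and 2.5]{BE}, the $(\sigma_h,\beta)$-KMS states are exactly the conformal means on $\cP(X)$ composed with the canonical expectation $\cstu(X)\to\ell_\infty(X)$. We use the same letter for the state and the mean.

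A mean dominated by a multiple of a conformal mean $\lambda$ is conformal exactly when its density is $\Gamma$-invariant. Hence $\lambda$ is extreme among conformal means if and only if it is ergodic. It follows that ergodicity passes to admissible subalgebras and to unions of chains, and that the conformal means with prescribed ergodic restrictions form a closed face.

Let $\fB$ be a model and let $R_\fB$ be the orbit relation of $\Gamma$ on $Y_\fB$. By the choice of $\fB_0$, the set $X$ sits in $Y_\fB$ as a dense orbit, and the fixed point set of $\gamma$ in $Y_\fB$ is the clopen set determined by $\Fix(\gamma)\subseteq X$. A KMS state $\varphi$ gives a measure $\nu_\fB$ on $Y_\fB$, which makes $R_\fB$ a measured relation with $\delta(\gamma y,y)=e^{-c_\gamma(y)}$. This formula defines $\delta$ at every point of $R_\fB$.

\subsection{The factor of an extreme KMS state}
Let $\varphi$ be an extreme KMS state. Then $M_\varphi$ is a factor, and $\varphi$ extends to a faithful normal state on it whose modular group extends $t\mapsto\sigma_{h,-\beta t}$ (\cite[Section 5.3]{BR}). We suppress $\pi_\varphi$ from the notation. For admissible $\fB$, let $A_\fB\subseteq A_\varphi$ be the von Neumann algebra generated by $C(Y_\fB)$, and let $N_\fB$ be generated by $A_\fB$ and $\{v_\gamma\mid\gamma\in\Gamma\}$.

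\begin{proposition}\label{PropModels}
In the setting of Assumption \ref{Ass}: Let $\varphi$ be an extreme KMS state and let $\fB$ range over the models.
\begin{enumerate}
\item $R_\fB$ is ergodic and $(N_\fB,A_\fB)\cong(L(R_\fB),L_\infty(Y_\fB))$, preserving the states. If $\fB\subseteq\fB'$, then the canonical map $Y_{\fB'}\to Y_\fB$ is an extension, and $\nu_{\fB'}$ lifts $\nu_\fB$.
\item $M_\varphi=\bigcup_\fB N_\fB$ and $A_\varphi=\bigcup_\fB A_\fB$. The flow of weights of $M_\varphi$ is the translation action on $Z_\varphi=\bigcup_\fB Z(R_\fB)\subseteq A_\varphi\bar\otimes L_\infty(\R)$.
\item Each $N_\fB$ has the same type ($\mathrm I_k$, $\mathrm{II}_1$, $\mathrm{II}_\infty$ or $\mathrm{III}$) as $M_\varphi$.
\item For each $\fB$, $M_\varphi$ is injective if and only if $R_\fB$ is hyperfinite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A $\Gamma$-invariant element of $A_\fB$ is central in $M_\varphi$, hence scalar. The isomorphism comes from the formula $\varphi(av_\gamma)=\varphi(a\chi_{\Fix(\gamma)})$ for $a\in C(Y_\fB)$. The map $Y_{\fB'}\to Y_\fB$ is equivariant, and it preserves the measures, the stabilizers and the functions $c_\gamma$.

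(2) The algebras $M_\varphi$ and $A_\varphi$ and the continuous core of $M_\varphi$ have faithful normal states, so the $\sigma$-strong topology is metrizable on their unit balls. By Kaplansky's theorem, each of their elements is a limit of a sequence of polynomials in the generators. So it belongs to $N_\fB$, $A_\fB$ or the core of $N_\fB$, respectively, for some $\fB$. The centers $Z(R_\fB)$ of these cores increase with $\fB$, so their union is the center of the core of $M_\varphi$.

(3) If $\nu_\fB$ has an atom, then ergodicity forces every extension of $R_\fB$ to be an isomorphism, so $M_\varphi=N_\fB$. Suppose $\nu_\fB$ is nonatomic and $g\nu_\fB$ is an equivalent $\sigma$-finite invariant measure. Then $g\nu_{\fB'}$ is invariant for all $\fB'\supseteq\fB$, so $\varphi(g\,\cdot)$ is a faithful normal semifinite trace on $M_\varphi$. It is finite exactly when $g$ is integrable, and $A_\fB$ contains projections of arbitrarily small positive trace. So the types agree again. Finally, $N_\fB$ is invariant under the modular group, so it is the range of a faithful normal conditional expectation. By the theorem of Sakai and Tomiyama (\cite[Section V.2]{Tak}), if $N_\fB$ is of type III, so is $M_\varphi$.

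(4) If $M_\varphi$ is injective, the expectation shows that $N_\fB$ is injective. If $R_\fB$ is hyperfinite, then so are its extensions, and $M_\varphi$ is a directed union of injective algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTypes}\eqref{ItemIII0}]
Given $L>0$, the function $k=\beta h-L\lfloor\beta h/L\rfloor$ belongs to $\ell_\infty(X)$, which lies in the centralizer of $\varphi$. The modular group of the faithful normal functional $\varphi(e^k\,\cdot)$ is $t\mapsto\mathrm{Ad}(e^{-it(\beta h-k)})$, and this has period $2\pi/L$. Hence Connes' invariant $S(M_\varphi)$ is contained in $\{0\}\cup e^{L\Z}$. As $L$ is arbitrary, $S(M_\varphi)\subseteq\{0,1\}$.
\end{proof}

\subsection{Elementary relations}
Hyperfiniteness of $R_\fB$ is a statement about almost every point, while the orbit $X\subseteq Y_\fB$ is usually null. The next notion transfers it to $X$.

An equivalence relation $E$ on $Y_\fB$ is \emph{elementary} if its classes are the fibers of a map $s(y)=g(y)y$, with $g\colon Y_\fB\to\Gamma$ locally constant. In this case there is a finite $S\subseteq\Gamma$ with $[y]_E\subseteq Sy$ for all $y$. Since fixed point sets are clopen, so is $\{y\mid\gamma y\mathrel Ey\}$ for each $\gamma$. The \emph{$E$-average} of a function $a$ defined on a union of classes is
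\[\Av_E(a)(y)=\frac{\sum_{y'\in[y]_E}\delta(y',y)a(y')}{\sum_{y'\in[y]_E}\delta(y',y)}.\]
It is constant on each class.

\begin{lemma}\label{LemElem}
In the setting of Assumption \ref{Ass}: Let $\varphi$ be a KMS state and $\fB$ be a model.
\begin{enumerate}
\item If $E$ is elementary, then $\varphi(\Av_E(a))=\varphi(a)$ for all $a\in\ell_\infty(X)$.
\item If $R_\fB$ is hyperfinite, there are elementary relations $E_1\subseteq E_2\subseteq\cdots$ such that $\nu_\fB\{y\mid\gamma y\mathrel{E_n}y\}\to1$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $K$ is a bounded function on $X\times X$ supported on pairs at bounded distance, then
\[\varphi\Big(x\mapsto\sum_yK(x,y)\Big)=\varphi\Big(x\mapsto\sum_y\delta(y,x)K(y,x)\Big).\]
Indeed, for $K$ supported on the graph of some $\gamma\in\Gamma$ this is conformality, and the general case follows by linearity. Let $w(y)=e^{-\beta h(y)}/\sum_{y'\in[y]_E}e^{-\beta h(y')}$. Taking $K(x,y)=w(y)a(y)$ if $x\mathrel Ey$, and $K(x,y)=0$ otherwise, gives the result.

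(2) Let $S\subseteq\Gamma$ be finite and $\eps>0$. There is a Borel subrelation of $R_\fB$ with finite classes such that $Sy$ lies in a single class for all $y$ outside a set of measure less than $\eps/2$. Write a Borel selector for it as $y\mapsto g_0(y)y$, and approximate $g_0$ in measure by a locally constant map $g$. By nonsingularity, we can do this so that $s(y)=g(y)y$ is constant on $Sy$ for all $y$ outside a set of measure less than $\eps$.

Now let $(S_n)_n$ be finite sets increasing to $\Gamma$, and let $s_0$ be the identity. Given $s_{n-1}$, pick a finite $T\subseteq\Gamma$ with $s_{n-1}(y)\in Ty$ for all $y$. Take $s$ as above for $TS_n$ and $1/n$, and put $s_n=s\circ s_{n-1}$. The fibers of the maps $s_n$ give the required relations.
\end{proof}

\section{Interlude: extensions of flows}

We set uniform Roe algebras aside for a moment to compare extensions of relations with extensions of flows. Notice that $\sF'$ extends $\sF$ exactly when there is an equivariant map $W'\to W$ which, for a suitable equivalent probability measure on $W'$, preserves the measures and the Radon--Nikodym cocycles.

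\begin{lemma}\label{LemSimilar}
Similarity of ergodic flows is an equivalence relation. If $R'\to R$ is an extension, then the associated flow of $R'$ extends that of $R$.
\end{lemma}

\begin{proof}
For transitivity, it is enough to see that two extensions $\sF'$ and $\sF''$ of $\sF$ have a common extension. The Radon--Nikodym cocycle of their relatively independent product over $\sF$ is pulled back from $\sF$. By \cite{GS}, almost every ergodic component of this product has the same cocycle. The marginals of the components on $W'$ therefore have the cocycle of $\sF'$, and they average to the measure of $\sF'$. Since that measure is ergodic, almost all of them are equal to it. The same holds for $\sF''$, so almost every component is a common extension.

For the second claim, the conditional expectation $L_\infty(Y'\times\R)\to L_\infty(Y\times\R)$ given by the lifted measure commutes with translations and preserves \eqref{EqMaharam}.
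\end{proof}

By Proposition \ref{PropModels}, we can now define $[\varphi]$ as the similarity class of the associated flow of $R_\fB$, for any model $\fB$. The proof of \eqref{M3}$\Rightarrow$\eqref{M4} in Theorem \ref{ThmMain} will also show that it does not depend on $\Gamma$ or $\fB_0$.

\begin{lemma}\label{LemCommon}
Ergodic hyperfinite relations of type $\mathrm{III}$ with similar associated flows have a common extension.
\end{lemma}

\begin{proof}
We use a version of Hamachi's construction (\cite{Ham}). Fix an ergodic transformation $T$ of type $\mathrm{III}_1$ on a space $(V,\eta)$, and let $T'$ be its Radon--Nikodym derivative. Let $\sF$ be an ergodic flow on $(W,m)$, and put $\rho_q=\log(d(m\circ\sF_q)/dm)$. On $W\times\R\times V$, with the measure $m\times e^sds\times\eta$, consider the commuting maps
\[
(w,s,v)\mapsto(\sF_qw,\,s+q-\rho_q(w),\,v)\quad(q\in\Q),\qquad
(w,s,v)\mapsto(w,\,s-\log T'(v),\,Tv).
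\]
The first scales the measure by $e^q$. The second preserves it, and it is ergodic on $\R\times V$ because $T$ is of type $\mathrm{III}_1$. So we have an essentially free action of $\Q\times\Z$. Its orbit relation $R_\sF$ is hyperfinite by \cite{CFW}.

An element of $Z(R_\sF)$ is a function $G(w,t)$ with $G(\sF_qw,t-q)=G(w,t)$ for rational $q$, and hence for all real $q$. These are the functions $G(w,t)=g(\sF_tw)$ with $g\in L_\infty(W)$. So $R_\sF$ is ergodic with associated flow $\sF$. An extension $\sF'$ of $\sF$ has the same cocycle $\rho$, so it induces an extension $R_{\sF'}\to R_\sF$. The result follows, since by Krieger's theorem every ergodic hyperfinite relation of type III with associated flow $\sF$ is isomorphic to $R_\sF$.
\end{proof}

\section{Realizing extensions inside $\ell_\infty(X)$}

We have seen that enlarging a model produces an extension. We now prove the converse.

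\begin{theorem}\label{ThmSat}
In the setting of Assumption \ref{Ass}: Let $\varphi$ be an extreme KMS state with $M_\varphi$ injective, $\fB$ be a model, and $\pi\colon(Y',\nu',R')\to(Y_\fB,\nu_\fB,R_\fB)$ be an extension, where $\nu'$ lifts $\nu_\fB$. Then there are a model $\fB'\supseteq\fB$ and a measure preserving isomorphism $R'\to R_{\fB'}$ whose composition with the canonical map $Y_{\fB'}\to Y_\fB$ is $\pi$.
\end{theorem}

\begin{proof}
Write $Y=Y_\fB$ and $\nu=\nu_\fB$, and take $(E_n)_n$ from Lemma \ref{LemElem}. After discarding an invariant null set, $\pi$ is bijective on every class. So the action of $\Gamma$ and the relations $E_n$ lift to $Y'$, and we keep the same notation for the lifts. On $Y'$, the average $\Av_{E_n}$ is the conditional expectation onto the $E_n$-invariant functions. Since $\bigcup_nE_n=R'$ almost everywhere and $R'$ is ergodic, the reverse martingale theorem gives
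\begin{equation}\label{EqMart}
\Av_{E_n}(a)\to\int a\,d\nu'\quad\text{almost everywhere, for all }a\in L_\infty(Y').
\end{equation}

A \emph{labeling} is a map into $K=\{0,1\}^\N$. We will construct an injective labeling of $Y'$ and a labeling of $X$ with the same statistics. A \emph{test} $F$ consists of a clopen set $U\subseteq Y$ and finitely many triples $(\gamma_j,l_j,b_j)\in\Gamma\times\N\times\{0,1\}$. Given a labeling $\zeta$, let $F^\zeta$ be the characteristic function of the set of points $y$ lying over $U$ such that the $l_j$-th coordinate of $\zeta(\gamma_jy)$ is $b_j$ for all $j$. The test has \emph{level $n$} if $\gamma_jy\mathrel{E_n}y$ for all $y\in U$ and all $j$. In this case, the restriction of $F^\zeta$ to an $E_n$-class depends only on the labels of that class. Let $F_1,F_2,\dots$ enumerate the tests which have some level.

By induction on $k\ge1$, we choose integers $n_1<n_2<\cdots$ such that $F_1,\dots,F_k$ have level $n_k$, numbers $t_{k,1},\dots,t_{k,k}\in[0,1]$, clopen $E_{n_k}$-invariant sets $U_k\subseteq Y$, and Borel labelings $\zeta_k$ of $Y'$. Say that a labeling $\zeta$ is \emph{$k$-accurate} on an $E_{n_k}$-class if, on this class,
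\[|\Av_{E_{n_k}}(F_i^\zeta)-t_{k,i}|<2^{-k}\quad\text{for all }i\le k.\]
Say that it is \emph{$k$-good} on the class if it is also $j$-accurate on each $E_{n_j}$-subclass lying over $U_j$, for all $j<k$. We require that
\begin{enumerate}
\item[(a)] $t_{k,i}=\int F_i^{\zeta_{k-1}}\,d\nu'$,
\item[(b)] $\nu(U_k)>1-2^{-k}$,
\item[(c)] for all $j\le k$, $\zeta_k$ is $j$-accurate on every $E_{n_j}$-class over $U_j$, and
\item[(d)] $\nu'\{\zeta_k\ne\zeta_{k-1}\}<2^{-k}$, and $\zeta_k$ and $\zeta_{k-1}$ agree in all but finitely many coordinates of $K$.
\end{enumerate}
To start, take a Borel injection $Y'\to K$ and repeat each of its coordinates infinitely often. This gives a labeling $\zeta_0$ for which the labels of distinct points differ in infinitely many coordinates.

At step $k$, define $t_{k,i}$ by (a). By \eqref{EqMart} and (c) for $k-1$, we can choose $n_k$ so that the union $G_k\subseteq Y'$ of the classes on which $\zeta_{k-1}$ is $k$-good has measure greater than $1-2^{-k}$. Let $O_k\subseteq Y$ be the union of the $E_{n_k}$-classes which admit some $k$-good labeling.

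\begin{claim}
$O_k$ is open.
\end{claim}

\begin{proof}
Let $y\in O_k$, and list its class without repetitions as $\gamma_1y,\dots,\gamma_py$. For $\tilde y$ close to $y$, the points $\gamma_1\tilde y,\dots,\gamma_p\tilde y$ list the class of $\tilde y$ without repetitions. The bijection $\gamma_iy\mapsto\gamma_i\tilde y$ then respects the relations $E_{n_j}$ and the sets $U_j$ for $j<k$. It also respects the clopen sets occurring in $F_1,\dots,F_k$, and the action within the class of the group elements occurring in them. Indeed, these are finitely many clopen conditions. The weights $\delta(\gamma_i\tilde y,\tilde y)$ are continuous in $\tilde y$, and accuracy is defined by strict inequalities. So this bijection transfers a $k$-good labeling from the class of $y$ to the class of any sufficiently close $\tilde y$.
\end{proof}

Since $G_k\subseteq\pi^{-1}(O_k)$, we have $\nu(O_k)>1-2^{-k}$. Choose a clopen subset of $O_k$ of measure greater than $1-2^{-k}$, and let $U_k$ be its $E_{n_k}$-saturation. This is again a clopen subset of $O_k$. Goodness involves only the finitely many coordinates of $K$ which occur in $F_1,\dots,F_k$. On each class in $\pi^{-1}(U_k)\setminus G_k$, change these coordinates of $\zeta_{k-1}$ so as to make it $k$-good. There are finitely many options on each class, so this can be done in a Borel way. Call the result $\zeta_k$. Then (d) holds. Condition (c) holds on the modified classes by $k$-goodness, and on the others by induction and the definition of $G_k$. This completes the induction.

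By (d) and the Borel--Cantelli lemma, $(\zeta_k(y))_k$ is eventually constant for all $y$ in an invariant conull set. Let $\zeta(y)$ be its limit. It differs from $\zeta_0(y)$ in finitely many coordinates, so $\zeta$ is injective on this set. By (a),
\begin{equation}\label{EqLimit}
\lim_kt_{k,i}=\int F_i^\zeta\,d\nu'\quad\text{for all }i.
\end{equation}

We now label the orbit $X\subseteq Y$. Start with any $z_0\colon X\to K$, and obtain $z_k$ from $z_{k-1}$ by giving each $E_{n_k}$-class in $X\cap U_k$ a $k$-good labeling. This is possible because $U_k\subseteq O_k$. As above, $z_k$ satisfies (c). Let $z$ be a cluster point of $(z_k)_k$ in $K^X$. Accuracy on a given class depends on finitely many bits, so for every $k$ the labeling $z$ is $k$-accurate on all classes in $X\cap U_k$. As $\varphi(\chi_{X\cap U_k})=\nu(U_k)$, Lemma \ref{LemElem} and (b) give
\[|\varphi(F_i^z)-t_{k,i}|=|\varphi(\Av_{E_{n_k}}(F_i^z))-t_{k,i}|\le2^{1-k}\quad\text{for all }k\ge i.\]
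Together with \eqref{EqLimit}, this shows that
\begin{equation}\label{EqSame}
\varphi(F^z)=\int F^\zeta\,d\nu'
\end{equation}
for every test which has a level. An arbitrary test acquires level $n$ when its clopen set is intersected with $\bigcap_j\{y\mid\gamma_jy\mathrel{E_n}y\}$, and the measure of this set tends to $1$. So \eqref{EqSame} holds for all tests.

Let $\fB'$ be the model generated by $\fB$ and the coordinates of $z$. The map $x\mapsto(x,(z(\gamma x))_\gamma)$ extends to an equivariant homeomorphism of $Y_{\fB'}$ onto a closed subset of $Y\times K^\Gamma$. The map $y\mapsto(\pi(y),(\zeta(\gamma y))_\gamma)$ is an equivariant Borel injection of a conull subset of $Y'$ into the same space. By \eqref{EqSame}, the images of $\nu_{\fB'}$ and $\nu'$ agree on cylinder sets, so they are equal. This gives the required isomorphism.
\end{proof}

\section{Classifying KMS factors}

\subsection{Back and forth}
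With Theorem \ref{ThmSat} at hand, we can prove our main result.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Write $M_i=M_{\varphi_i}$, and let $\Gamma_i$ be as in Assumption \ref{Ass} for $X_i$. The subscript of a model indicates the space to which it belongs. The implications \eqref{M1}$\Rightarrow$\eqref{M2}$\Rightarrow$\eqref{M3} are clear.

\eqref{M3}$\Rightarrow$\eqref{M4}. Let $\alpha\colon Z_{\varphi_1}\to Z_{\varphi_2}$ be an equivariant isomorphism. By Proposition \ref{PropModels}, there are increasing sequences of models such that
\[\alpha(Z(R_{\fB_1^n}))\subseteq Z(R_{\fB_2^n})\subseteq\alpha(Z(R_{\fB_1^{n+1}})).\]
Let $\fB_i=\bigcup_n\fB_i^n$. The expectations in the proof of Lemma \ref{LemSimilar} and the martingale theorem show that $Z(R_{\fB_i})$ is generated by the algebras $Z(R_{\fB_i^n})$. So $R_{\fB_1}$ and $R_{\fB_2}$ have isomorphic associated flows.

\eqref{M5}$\Rightarrow$\eqref{M4}. Choose an increasing sequence $(\Theta_n)_n$ in $\cF$ and increasing sequences of models such that $N_{\fB_1^n}$ lies between the domains of $\Theta_n$ and $\Theta_{n+1}$, and $N_{\fB_2^n}$ lies between their ranges. In the limit we get $N_{\fB_1}\cong N_{\fB_2}$ for the unions $\fB_i$. So these factors have the same type and the same flow of weights, and Proposition \ref{PropModels} applies.

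\eqref{M4}$\Rightarrow$\eqref{M5}. There are models $\fA_1$ and $\fA_2$ and an isomorphism $\theta_0\colon R_{\fA_1}\to R_{\fA_2}$. In the semifinite case any models will do, by Proposition \ref{PropModels} and the uniqueness of the hyperfinite relation of each type. In type III, the relations of any two models have a common extension by Lemma \ref{LemCommon}, and we realize it on both sides by Theorem \ref{ThmSat}.

Let $\Theta_0\colon N_{\fA_1}\to N_{\fA_2}$ be the induced isomorphism, and write $(\theta_0)_*\nu_{\fA_1}=g\nu_{\fA_2}$. Then $\psi=\varphi_2(g\,\cdot)$ is a faithful normal state on $M_2$. Let $\cF$ consist of the isomorphisms $\Theta\colon N_{\fB_1}\to N_{\fB_2}$, for models $\fB_i\supseteq\fA_i$, which are induced by isomorphisms $\theta\colon R_{\fB_1}\to R_{\fB_2}$, extend $\Theta_0$, and carry $\varphi_1$ to $\psi$.

Let $\Theta\in\cF$ and $a_1\in M_1$. Choose a model $\fB_1'\supseteq\fB_1$ with $a_1\in N_{\fB_1'}$. The composition
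\[R_{\fB_1'}\longrightarrow R_{\fB_1}\overset{\theta}{\longrightarrow}R_{\fB_2}\]
is an extension, in which $\nu_{\fB_1'}$ lifts $g\nu_{\fB_2}$. By Theorem \ref{ThmSat}, there are a model $\fB_2'\supseteq\fB_2$ and an isomorphism $\theta'\colon R_{\fB_1'}\to R_{\fB_2'}$ lying over $\theta$. By the uniqueness of lifts, it carries $\nu_{\fB_1'}$ to $g\nu_{\fB_2'}$. For $\gamma\in\Gamma_1$, the transformation $\theta'\gamma\theta'^{-1}$ is the lift of $\theta\gamma\theta^{-1}$. So $\theta'$ induces an element of $\cF$ which extends $\Theta$ and has $a_1$ in its domain. By symmetry, we can also enlarge the range.

Now let $(\Theta_n)_n$ be increasing in $\cF$. All its terms carry $\varphi_1$ to $\psi$, so they extend to an isomorphism $\Theta\colon N_{\fB_1}\to N_{\fB_2}$, where $\fB_i$ is generated by the models involved. It maps $A_{\fB_1}$ onto $A_{\fB_2}$, so it is given there by a nonsingular isomorphism $\theta$. For $\gamma\in\Gamma_1$ we have $\Theta(v_\gamma)=\Theta_0(v_\gamma)=u_\tau$ for some $\tau$ in the full group of $R_{\fB_2}$, and hence $\theta\gamma\theta^{-1}=\tau$. The same holds for $\Theta^{-1}$. So $\theta$ is an isomorphism of relations inducing $\Theta$, and $\Theta\in\cF$.

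Finally, assume CH and \eqref{M4}. Each $M_i$ is a union of at most $2^{\aleph_0}$ algebras with separable predual, so it has cardinality $\aleph_1$. Enumerate both factors in order type $\omega_1$, and build an increasing $\omega_1$-sequence in $\cF$ which takes in the next element of each factor at each successor step. Its union is an isomorphism $M_1\to M_2$. It takes $A_{\varphi_1}$ onto $A_{\varphi_2}$, because each $A_\fB$ is maximal abelian in $N_\fB$ and so equals $N_\fB\cap A_\varphi$. This gives \eqref{M1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMeans}]
Give $X=G$ a proper right invariant metric, let $\Gamma=G$ act by left translations, and take $h=0$. Then $X$ has property A, and the conformal means are the left invariant means. Two extreme ones give ergodic invariant measures for the free action on $Y_{\fB_0}$. An ergodic joining of these is a common extension, and we realize it on both sides by Theorem \ref{ThmSat}. The resulting isomorphism $\theta_0$ is measure preserving and $G$-equivariant. So the isomorphism constructed from it in the previous proof preserves the states, the diagonals and the unitaries $v_\gamma$.
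\end{proof}

\subsection{The range of the invariant}
We now need a way to construct Hamiltonians whose KMS states charge a given subset of $X$. Fix $\Gamma$ as in Assumption \ref{Ass}. Enumerate $\Gamma$, give its $j$-th element and its inverse the weight $j+1$, and let $\ell$ be the resulting word length. Since $2\sum_{j\ge1}e^{-j-1}<1$, we have $\sum_\gamma e^{-\ell(\gamma)}<\infty$. The metric
\[\rho(x,y)=\min\{\ell(\gamma)\mid\gamma x=y\}\]
is bounded on the same subsets of $X\times X$ as $d$.

\begin{lemma}\label{LemSpread}
Let $W\subseteq X$, and let $F_k\subseteq W$ be finite nonempty sets such that $\rho(F_k,W\setminus F_k)\to\infty$. Let $h_0\colon W\to\R$ satisfy $|h_0(x)-h_0(y)|\le\rho(x,y)/2$, and let $m_k$ be the probability measure on $F_k$ proportional to $e^{-h_0}$. Let $\cU$ be a nonprincipal ultrafilter on $\N$. Then there are a coarse map $h\colon X\to\R$ extending $h_0$ and a $(\sigma_h,1)$-KMS state $\varphi$ on $\cstu(X)$ such that $\varphi(\chi_W)>0$ and
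\[\varphi(\chi_b)=\varphi(\chi_W)\lim_{k,\cU}m_k(b)\quad\text{for all }b\subseteq W.\]
\end{lemma}

\begin{proof}
Let $h(z)=\inf_{x\in W}(h_0(x)+\rho(z,x))$, and define $h_k$ in the same way using $F_k$. These maps are $1$-Lipschitz for $\rho$, and they agree with $h_0$ on $W$ and $F_k$, respectively. For all $r\ge0$,
\[\sum_{\rho(z,F_k)\ge r}e^{-h_k(z)}\le\Big(\sum_{x\in F_k}e^{-h_0(x)}\Big)\Big(\sum_{\ell(\gamma)\ge r}e^{-\ell(\gamma)}\Big).\]
So there is a probability measure $\lambda_k$ on $X$ proportional to $e^{-h_k}$, and $\inf_k\lambda_k(F_k)>0$. Moreover, the mass of $\lambda_k$ outside the $r$-neighborhood of $F_k$ tends to $0$ as $r\to\infty$, uniformly in $k$.

If $x\in F_k$, $\rho(z,x)\le r$, $x'\in W$ and $\rho(x,x')\ge4r$, then
\[h_0(x')+\rho(z,x')\ge h_0(x)+\rho(x,x')/2-r\ge h_0(x)+\rho(z,x).\]
Hence $h=h_k$ on the $r$-neighborhood of $F_k$ for all large $k$. Each $\lambda_k$ is conformal for $h_k$, and $|h_k\circ\gamma-h_k|\le\ell(\gamma)$. It follows that $\varphi=\lim_{k,\cU}\lambda_k$ is conformal for $h$. As $\lambda_k(W\setminus F_k)\to0$, it has the required properties.
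\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRange}]
Let $(Y,\nu,R)$ be a hyperfinite relation with associated flow $\sF$, as in the proof of Lemma \ref{LemCommon}. It is of type III. Up to a null set, write $R=\bigcup_nE_n$, where $E_0$ is trivial, the $E_n$ increase, and on $E_n$ both the class sizes and $\delta$ are bounded by an integer $k_n$. To do so, start with any increasing finite Borel subrelations exhausting $R$. Choose $k_n$ so that the bounds fail only on classes of total measure less than $2^{-n}$, and split into singletons each $n$-th class contained in a failing $j$-th class for some $j\ge n$.

Let $\Lambda$ be a countable group of Borel automorphisms of $Y$ such that the graph of each element lies in some $E_n$, and each $E_n$ is covered by finitely many of these graphs. Let $\fA$ be a countable $\Lambda$-invariant algebra of Borel sets which separates points and contains the sets $\Fix(\gamma)$. We also arrange that each function $y\mapsto\delta(\gamma y,y)$, $\gamma\in\Lambda$, is a uniform limit of $\fA$-simple functions. By the reverse martingale theorem, we can pick $y_0$ such that the $\delta$-weighted average of $\chi_a$ over $[y_0]_{E_n}$ tends to $\nu(a)$ for all $a\in\fA$. Let $O=\bigcup_n[y_0]_{E_n}$.

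We embed $O$ in a geodesic ray $(r_j)_{j\ge0}$ of $X$. In each $E_n$-class in $O$, number the $E_{n-1}$-classes by distinct elements of $\{0,\dots,k_n-1\}$, giving the class of $y_0$ the number $0$. Let $a_n(y)$ be the number of $[y]_{E_{n-1}}$, and put $\iota(y)=r_{j(y)}$ with $j(y)=\sum_na_n(y)D_n$. Suppose $y$ and $y'$ are $E_n$-equivalent but not $E_{n-1}$-equivalent. Then $\rho(\iota(y),\iota(y'))$ is bounded above in terms of $n$ and, if the integers $D_n$ grow fast enough, it is at least $n+2\log k_n$. So Lemma \ref{LemSpread} applies to $W=\iota(O)$, $F_k=\iota([y_0]_{E_k})$ and $h_0(\iota(y))=-\log\delta(y,y_0)$. It gives $h$ and a KMS state $\varphi$ with $\varphi(\chi_W)>0$ and
\begin{equation}\label{EqFace}
\varphi(\chi_{\iota(a\cap O)})=\nu(a)\varphi(\chi_W)\quad\text{for all }a\in\fA.
\end{equation}
The KMS states satisfying \eqref{EqFace} form a closed face. Indeed, a KMS state dominated by a multiple of one of them induces a measure on $\fA$ with a bounded density with respect to $\nu$. This density is $\Lambda$-invariant by conformality, hence constant. So we may assume that $\varphi$ is extreme.

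The normalized restriction $\psi$ of $\varphi$ to $\cstu(W)=\chi_W\cstu(X)\chi_W$ is a KMS state generating the factor $\chi_WM_\varphi\chi_W$, so it is extreme. The group $\Lambda$ satisfies Assumption \ref{Ass} for $W$. Let $\fB$ be a model for $W$ containing the sets $\iota(a\cap O)$. By \eqref{EqFace}, there is an equivariant measure preserving map $Y_\fB\to Y$. It preserves the fixed point sets and the cocycles, so it is an extension $R_\fB\to R$. Therefore $M_\psi$ is injective of type III and $\sF\in[\psi]$. A $\sigma$-finite factor with a corner of type III is isomorphic to that corner. So $M_\varphi\cong M_\psi$, and $[\varphi]=[\psi]$ by Theorem \ref{ThmMain}.
\end{proof}

\subsection{Property A}
Given $r>0$, call a finite nonempty set $F\subseteq X$ \emph{$(k,\eps)$-expanding} if, for each $V\subseteq F$ with $|V|\le k$, at least $\eps|V|$ points of $F\setminus V$ lie within distance $r$ of $V$. We call these points the neighbors of $V$. Such a set $F$ has more than $k$ points.

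We use Elek's theorem that uniform local amenability implies property A (\cite[Theorem 1]{Elek}, together with \cite{Sako}), applied to the graphs which join points at distance at most $r$. It says that if $X$ fails property A, then there are $r>0$ and $\eps\in(0,1]$ such that $X$ has $(k,\eps)$-expanding subsets for all $k$.

\begin{proof}[Proof of Theorem \ref{ThmTypes}\eqref{ItemPropA}]
If $X$ has property A, then $\cstu(X)$ is nuclear, so all its representations generate injective algebras. Suppose that $X$ fails property A, and take $r$ and $\eps$ as above.

We first move the expanding sets away from a given finite set $B$. Let $k\ge2|B|/\eps$ and let $F$ be $(2k,\eps)$-expanding. Remove $B$ from $F$. Then keep removing nonempty sets $V$, with $|V|\le k$, which have fewer than $\eps|V|/2$ neighbors in what is left. At each stage, the union $U$ of the removed sets $V$ has at most $|B|+\eps|U|/2$ neighbors in $F$. So $|U|\le2k$ implies $|U|\le2|B|/\eps\le k$, and by induction $|U|\le k$ throughout. The process therefore ends with a $(k,\eps/2)$-expanding set disjoint from $B$.

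We can thus choose $(k,\eps/2)$-expanding sets $F_k$ with $d(F_j,F_k)>k$ for $j<k$. Let $W=\bigcup_kF_k$. Lemma \ref{LemSpread} gives a coarse $h$ which vanishes on $W$, and a KMS state which has $\varphi(\chi_W)>0$ and vanishes on the finite subsets of $W$. The last condition defines a closed face, so we may assume that $\varphi$ is extreme.

Suppose that $M_\varphi$ is injective. By Lemma \ref{LemElem}, there are elementary relations $E$ for which $b=\{x\in X\mid B_r(x)\not\subseteq[x]_E\}$ has arbitrarily small mean. Let $N=\sup_x|B_r(x)|$. For all but finitely many $E$-classes $C\subseteq X$ which meet $W$, the set $C\cap W$ lies in a single $F_k$ with $k\ge|C|$. Then
\[|C\cap W\cap b|\ge\frac{\eps}{2N}|C\cap W|.\]
Since $h$ is constant on $W$, we get $\Av_E(\chi_b)\ge\frac\eps{2N}\Av_E(\chi_{W'})$ for a cofinite $W'\subseteq W$. By Lemma \ref{LemElem}, $\varphi(\chi_b)\ge\frac\eps{2N}\varphi(\chi_W)$, which is a contradiction.
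\end{proof}

\section{Applications: Trees and hyperbolic groups}

\subsection{The critical factors}
The invariant can be computed from a growth condition alone.

\begin{proposition}\label{PropGrowth}
Let $X$ be a connected graph of bounded degree, $o\in X$, $h=d(o,\cdot)$ and $\beta>0$. Suppose that $\sum_xe^{-\beta h(x)}=\infty$ and that there is $C$ such that
\[|\{y\mid d(x,y)=k,\ h(y)=h(x)+k\}|\le Ce^{\beta k}\quad\text{for all }x\in X\text{ and }k\in\N.\]
Then $(\sigma_h,\beta)$-KMS states exist. For each extreme one, the flow on $Z_\varphi$ has an invariant faithful normal state. In particular, $M_\varphi$ is of type $\mathrm{III}$ and $[\varphi]$ is the class of the flow on one point.
\end{proposition}

\begin{proof}
There is a Gibbs state at each $\beta'>\beta$, and any weak$^*$ cluster point of these as $\beta'\to\beta$ is a $(\sigma_h,\beta)$-KMS state. Let $\varphi$ be an extreme one. Since $\varphi(\chi_{\{x\}})=e^{-\beta h(x)}\varphi(\chi_{\{o\}})$ and the series diverges, $\varphi$ vanishes on finite sets.

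Choose for each $x\ne o$ a neighbor $p(x)$ closer to $o$, and let $p(o)=o$. Splitting $p^k$ into finitely many partial translations and using conformality, we get
\[\varphi(a\circ p^k)=\varphi\big(x\mapsto e^{-\beta k}|p^{-k}(x)|a(x)\big)\le C\varphi(a)\]
for all positive $a\in\ell_\infty(X)$. A cluster point of the Ces\`aro averages of these means is a $p$-invariant mean $\lambda\le C\varphi$. It extends to a normal state on $A_\varphi$.

For $G\in Z_\varphi$, equation \eqref{EqMaharam} gives $G(y,t)=G(p(y),t-\beta)$. So $t\mapsto\lambda(G(\cdot,t))$ is $\beta$-periodic, and
\begin{equation}\label{EqOmega}
\omega(G)=\frac1\beta\int_0^\beta\lambda(G(\cdot,t))\,dt
\end{equation}
is an invariant normal state on $Z_\varphi$. By ergodicity, it is faithful and it is the only one. So each associated flow $Z(R_\fB)$ extends the flow on one point, and it is not the translation flow.
\end{proof}

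\begin{proof}[Proof of Theorem \ref{ThmTree}, except for item \eqref{ItemCohen}]
Trees and hyperbolic groups have property A (\cite[Chapter 5]{BO}). Proposition \ref{PropGrowth} applies to $T_n$ with $\beta=\log(n)$ and $C=1$. In a nonelementary hyperbolic group, the sphere of radius $k$ has between $C^{-1}e^{\beta k}$ and $Ce^{\beta k}$ elements (\cite{Coo}), so it applies there as well. The result follows from Theorems \ref{ThmTypes} and \ref{ThmMain}.
\end{proof}

\subsection{A critical factor with a wide flow of weights}
It remains to distinguish two critical factors of $T_n$ in the Cohen model.

\begin{assumption}\label{AssTree}
Let $X=T_n$ with $n\ge2$, $h(x)=|x|$ and $\beta=\log(n)$. Let $\Gamma$ and $\fB_0$ be as in Assumption \ref{Ass}, with $\fB_0$ containing all the sets $\{x\mid\gamma x=x^\smallfrown i\}$.
\end{assumption}

The operator $\cL(a)(x)=\frac1n\sum_{i=1}^na(x^\smallfrown i)$ preserves $C(Y_\fB)$ for every admissible $\fB$. A mean on $\fB$ is conformal if and only if it is $\cL$-invariant. Indeed, each element of $\Gamma$ is piecewise a composition of the maps $x\mapsto x^\smallfrown i$ and their inverses, so both conditions say that these maps divide the mean of a set by $n$. By the Markov--Kakutani theorem, every conformal mean on an admissible algebra therefore extends to a conformal mean on $\cP(X)$.

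Let $\varphi$ be an extreme KMS state. Here $\varphi$ is itself $p$-invariant, so \eqref{EqOmega} holds with $\lambda=\varphi$. For subalgebras of $Z_\varphi$, all $L_2$-spaces are taken with respect to $\omega$.

\begin{definition}
The flow $Z_\varphi$ is \emph{wide} if it has invariant von Neumann subalgebras $P\subsetneq P_i$, for $i<\omega_2$, with separable preduals, such that the spaces $L_2(P_i)\ominus L_2(P)$ are pairwise orthogonal and, for all $i$ and $j$, there is an equivariant $\omega$-preserving isomorphism $P_j\to P_i$ which is the identity on $P$.
\end{definition}

Since $\omega$ is unique, being wide depends only on the isomorphism class of $M_\varphi$.

\begin{proposition}\label{PropWide}
In the setting of Assumption \ref{AssTree}: If $2^{\aleph_0}\ge\aleph_2$, then there is an extreme KMS state $\varphi$ such that $Z_\varphi$ is wide.
\end{proposition}

\begin{proof}
The space $\{0,1\}^{\omega_2}$ is separable by the Hewitt--Marczewski--Pondiczery theorem. Concatenating all finite words in a countable dense subset, we get a point $a=(a_i(k))_{i<\omega_2,\,k\ge0}$ of $\Omega=\prod_{k\ge0}\{0,1\}^{\omega_2}$ with dense orbit under the shift $S$. The map $f\mapsto(x\mapsto f(S^{|x|}a))$ embeds $C(\Omega)$ in $\ell_\infty(X)$ and turns the shift into $\cL$. The fair Bernoulli measure on $\Omega$ is ergodic, so its $\cL$-invariant extensions form a nonempty closed face. Let $\varphi$ be an extreme point of this face.

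With respect to $\varphi$, the functions $x\mapsto a_i(|x|+k)$, for $i<\omega_2$ and $k\in\Z$, are independent fair bits. (For negative $k$ they are defined outside a finite set, and we use the $p$-invariance of $\varphi$.) The functions
\[G_i(x,t)=a_i(|x|-\lfloor t/\beta\rfloor)\]
satisfy \eqref{EqMaharam}, and so does every element of the algebra $P$ of $\beta$-periodic functions of $t$. Let $P_i$ be generated by $P$ and the translates of $G_i$. By \eqref{EqOmega}, the expectation onto $P$ takes $G$ to $t\mapsto\varphi(G(\cdot,t))$. Independence then gives the required orthogonality, and $G_j\mapsto G_i$ gives the required isomorphisms.
\end{proof}

\subsection{A critical factor whose flow of weights is not wide}
The algebra $\cP(X)$ has the \emph{weak Freese--Nation property} if one can assign to each $b\subseteq X$ a countable family $f(b)\subseteq\cP(X)$ such that, whenever $b\subseteq b'$, there is $e\in f(b)\cap f(b')$ with $b\subseteq e\subseteq b'$. After adding $\aleph_2$ Cohen reals to a model of CH, we have $2^{\aleph_0}=\aleph_2$, and $\cP(\N)$ has this property by a theorem of Fuchino, Koppelberg and Shelah (\cite{FKS}).

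\begin{proposition}\label{PropNarrow}
In the setting of Assumption \ref{AssTree}: Suppose that $2^{\aleph_0}=\aleph_2$ and that $\cP(X)$ has the weak Freese--Nation property. Then there is an extreme KMS state $\varphi$ such that $Z_\varphi$ is not wide.
\end{proposition}

We build $\varphi$ along a tight $\sigma$-filtration of $\cP(X)$ in the sense of Koppelberg (see \cite{Ges}), making each step determined by countably much information. This imitates the construction of prime models in stability theory (\cite[Chapter IV]{She}).

Write $\fB\vee\fC$ for the algebra generated by $\fB$ and $\fC$. We say that admissible algebras $\fB$ and $\fC$ are \emph{free over} an admissible $\fP\subseteq\fB\cap\fC$ if, for all disjoint $b\in\fB$ and $c\in\fC$, some $e\in\fP$ contains $b$ and misses $c$. We need two properties of this notion.
\begin{enumerate}
\item[(F1)] If $\fP\subseteq\fQ\subseteq\fB$ with $\fQ$ admissible, then $\fB$ and $\fQ\vee\fC$ are free over $\fQ$. Indeed, if $q\in\fQ$, $b\cap q\cap c=\emptyset$ and $e\in\fP$ separates $b\cap q$ from $c$, then $e\cup(X\setminus q)$ separates $b$ from $q\cap c$.
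\item[(F2)] $Y_{\fB\vee\fC}$ is the fiber product of $Y_\fB$ and $Y_\fC$ over $Y_\fP$. Suppose we are given conformal means on $\fB$ and $\fC$, and an equivariant measure preserving isomorphism between von Neumann subalgebras of $L_\infty(Y_\fB)$ and $L_\infty(Y_\fC)$ which extends the identity of $C(Y_\fP)$. Then the relatively independent coupling over this isomorphism lives on the fiber product, and it is a conformal mean on $\fB\vee\fC$ extending both. Conformality holds because the expectation onto an invariant subalgebra containing the functions $c_\gamma$ is equivariant.
\end{enumerate}

\begin{lemma}\label{LemIsolate}
In the setting of Assumption \ref{AssTree}: Let $\fB$ be admissible and $\fC$ be a model, and suppose they are free over $\fP$. Let $\mu$ be an ergodic conformal mean on $\fB$. Then there are an ergodic conformal extension $\mu'$ of $\mu$ to $\fB\vee\fC$ and a model $\fQ$, with $\fP\subseteq\fQ\subseteq\fB$, such that no other conformal mean on $\fB\vee\fC$ agrees with $\mu'$ on both $\fB$ and $\fQ\vee\fC$.
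\end{lemma}

\begin{proof}
Consider the pairs $(\fQ,\lambda)$, where $\fP\subseteq\fQ\subseteq\fB$ is a model and $\lambda$ is an ergodic conformal mean on $\fQ\vee\fC$ which agrees with $\mu$ on $\fQ$. Such pairs exist, since conformal means extend and the extensions of an ergodic one form a face. For $c\in\fC$, let $e_c(\fQ,\lambda)$ be the $L_2$-norm of the $\lambda$-conditional expectation of $\chi_c$ given $\fQ$. These numbers do not decrease when a pair is extended.

The conformal means on $\fB\vee\fC$ which extend both $\mu$ and $\lambda$ form a closed face. By (F1) and (F2), it contains the relatively independent coupling over $\fQ$. If this face is a singleton, we are done. Otherwise it has another extreme point $\lambda'$. For some $c\in\fC$, the $\lambda'$-expectation of $\chi_c$ given $\fB$ is then not $\fQ$-measurable. It is $\fQ'$-measurable for some model $\fQ\subseteq\fQ'\subseteq\fB$. So $(\fQ',\lambda'\restriction\fQ'\vee\fC)$ is a pair which extends $(\fQ,\lambda)$ and has strictly larger $e_c$.

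If no face were a singleton, we could repeat this $\omega_1$ times, taking unions at limit steps. This is impossible, because $\fC$ is countable and a nondecreasing $\omega_1$-sequence of real numbers is eventually constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropNarrow}]
Call an admissible algebra \emph{closed} if it contains $f(b)$ for each of its elements $b$. Any two closed algebras are free over their intersection. Enlarging $\fB_0$, we assume it is closed. Write $\cP(X)$ as the union of a continuous chain $(\fM_\xi)_{\xi<\omega_2}$ of closed algebras of cardinality at most $\aleph_1$, with $\fM_0=\fB_0$. Write each $\fM_{\xi+1}$ as the union of a continuous chain $(\fD_{\xi,\eta})_{\eta<\omega_1}$ of closed models starting with $\fB_0$. For $\alpha=\omega_1\cdot\xi+\eta$, put
\[\fB_\alpha=\fM_\xi\vee\fD_{\xi,\eta},\qquad\fC_\alpha=\fD_{\xi,\eta+1},\qquad\fP_\alpha=(\fM_\xi\cap\fC_\alpha)\vee\fD_{\xi,\eta}.\]
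Then $(\fB_\alpha)_{\alpha<\omega_2}$ is a continuous chain with union $\cP(X)$, and $\fB_{\alpha+1}=\fB_\alpha\vee\fC_\alpha$. By (F1), $\fB_\alpha$ and $\fC_\alpha$ are free over $\fP_\alpha$.

Start with any ergodic conformal mean on $\fB_0$ and extend it along this chain, using Lemma \ref{LemIsolate} at successor steps. This gives an extreme KMS state $\varphi$. Let $\fQ_\alpha\subseteq\fB_\alpha$ be the model provided by the lemma at step $\alpha$, and let $\fW_\alpha=\fQ_\alpha\vee\fC_\alpha$.

\begin{claim}\label{ClaimRigid}
Let $\fM=\fM_\xi$. Every countable family of subsets of $X$ lies in a closed model $\fC$ such that the restriction of $\varphi$ is the only conformal mean on $\fM\vee\fC$ which agrees with $\varphi$ on both $\fM$ and $\fC$.
\end{claim}

\begin{proof}
For $J\subseteq\omega_2$, let $\fW_J$ be generated by $\fB_0$ and the $\fW_\alpha$ with $\alpha\in J$. Each $\fB_\alpha$ is generated by $\fB_0$ and the $\fC_{\alpha'}$ with $\alpha'<\alpha$. So, closing off in countably many steps, we find a countable $J$ such that $\fC=\fW_J$ is closed, contains the given family, and $\fQ_\alpha\subseteq\fW_{J\cap\alpha}$ for all $\alpha\in J$.

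Let $\lambda$ be a conformal mean on $\fM\vee\fC$ agreeing with $\varphi$ on $\fM$ and on $\fC$. We add the algebras $\fW_\alpha$, $\alpha\in J$, to $\fM$ in increasing order, and show by induction that $\lambda$ and $\varphi$ still agree. Suppose they agree on $\fQ=\fM\vee\fW_{J\cap\alpha}$. If $\alpha<\omega_1\cdot\xi$, then $\fW_\alpha\subseteq\fM$ and there is nothing to prove. Otherwise $\fQ_\alpha\subseteq\fQ\subseteq\fB_\alpha$. By (F1) and (F2), $\varphi\restriction\fB_\alpha$ and $\lambda\restriction\fQ\vee\fC_\alpha$ have a common conformal extension to $\fB_{\alpha+1}$. It agrees with $\varphi$ on $\fB_\alpha$ and on $\fW_\alpha\subseteq\fC$, so it agrees with $\varphi$ on $\fB_{\alpha+1}$ by Lemma \ref{LemIsolate}. Hence $\lambda=\varphi$ on $\fQ\vee\fC_\alpha=\fQ\vee\fW_\alpha$.
\end{proof}

For admissible $\fB$, let $Z_\fB=Z_\varphi\cap(A_\fB\bar\otimes L_\infty(\R))$, and let $\mathrm E_\fB\colon A_\varphi\to A_\fB$ be the $\varphi$-preserving expectation. Then $\mathrm E_\fB\otimes\mathrm{id}$ maps $Z_\varphi$ onto $Z_\fB$ and commutes with the flow. By the uniqueness of $\omega$, it is the $\omega$-preserving expectation onto $Z_\fB$.

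Suppose that $P$ and $(P_i)_{i<\omega_2}$ witness that $Z_\varphi$ is wide, and let $H_i=L_2(P_i)\ominus L_2(P)$. Each vector is orthogonal to all but countably many $H_i$. Choose $\fM=\fM_\xi$ such that $P_i\subseteq Z_\fM$ for all $i<\omega_1$. As $L_2(Z_\fM)$ has density at most $\aleph_1$, there is $j<\omega_2$ with $H_j\perp L_2(Z_\fM)$. Take $\fC$ from Claim \ref{ClaimRigid}, large enough that $P_j\subseteq Z_\fC$ and $P\subseteq Z_\fP$, where $\fP=\fM\cap\fC$. As $\fP$ is countable, there is $i<\omega_1$ with $H_i\perp L_2(Z_\fP)$. On both $P_i$ and $P_j$, the expectation onto $Z_\fP$ now coincides with the expectation onto $P$. So the given isomorphism $\kappa\colon P_j\to P_i$ satisfies
\begin{equation}\label{EqKappa}
(\mathrm E_\fP\otimes\mathrm{id})(\kappa(G))=(\mathrm E_\fP\otimes\mathrm{id})(G)\quad\text{for all }G\in P_j.
\end{equation}

Let $D\subseteq P_j$ be the weakly dense \cstar-subalgebra of elements with norm continuous orbits. Such elements are norm limits of their convolutions with functions in $L_1(\R)$. So the elements of $D$ and $\kappa(D)$ are given by bounded norm continuous functions $\R\to A_\varphi$, and we can evaluate them at points. By \eqref{EqKappa}, we have $\varphi(a\,\kappa(G)(0))=\varphi(a\,G(0))$ for all $a\in A_\fP$ and $G\in D$. Therefore
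\[a\,G(0)\mapsto a\,\kappa(G)(0)\]
extends to a $\varphi$-preserving isomorphism from a von Neumann subalgebra of $A_\fC$ onto one of $A_\fM$. Each $c_\gamma$ takes finitely many values, and \eqref{EqMaharam} gives
\[G(0)\circ\gamma=\sum_s\chi_{\{c_\gamma=s\}}G(-s).\]
So these subalgebras are $\Gamma$-invariant and the isomorphism is equivariant.

The closed algebras $\fM$ and $\fC$ are free over $\fP$. By (F2), the relatively independent coupling over our isomorphism is a conformal mean on $\fM\vee\fC$ which agrees with $\varphi$ on $\fM$ and on $\fC$. By Claim \ref{ClaimRigid}, it is the restriction of $\varphi$. But this coupling identifies $G(0)$ with $\kappa(G)(0)$, so these are equal in $A_\varphi$ for all $G\in D$. Applying this to the translates of $G$, we get $G=\kappa(G)$. Thus $P_j=P_i\subseteq Z_\fM$, which contradicts $\{0\}\ne H_j\perp L_2(Z_\fM)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTree}\eqref{ItemCohen}]
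In the Cohen model, both Propositions \ref{PropWide} and \ref{PropNarrow} apply. They give two critical KMS factors of $T_n$ whose flows of weights are not isomorphic.
\end{proof}

\end{document}
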